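\documentclass[twocolumn,aps,pra,floatfix]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,times}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Optimal receiver for unidimensional continuous-variable quantum key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the secret-key capacity of a pure-loss channel for coherent states with Gaussian modulation of a single quadrature, when the receiver may perform any joint measurement on the pulses and the data are then processed with unlimited two-way communication. At every transmittance $\eta$ and every modulation variance the capacity is attained by homodyne detection with reverse reconciliation. At high loss and strong modulation it is $\eta/3$ nats per pulse, whereas the previously available upper bound was $\eta/2$. The proof rests on a sharp logarithmic Sobolev inequality with quantum side information. The same rate is optimal for arbitrary single-quadrature modulation if the receiver is Gaussian, and an upper bound is derived for noisy channels. If both restrictions are lifted, the rate can be exceeded at low loss, even with a receiver that has no quantum memory.
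\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution (QKD) with continuous variables (CV) lets two trusted parties obtain a secret key using laser light and coherent detection \cite{GG02,review}. Usenko and Grosshans \cite{UG} showed that it is enough to modulate one quadrature. Their unidimensional (UD) protocol has since been implemented \cite{Gehring,Wang,Nandan,Nascimento}, studied in the composable setting \cite{Liao}, and extended to squeezed states \cite{Usenko18} and to discrete modulation \cite{Mora}. The simplification has a price. On a noiseless channel of transmittance $\eta\ll1$, the UD protocol yields $\eta/3$ nats per pulse, to be compared with $\eta/2$ for the symmetrical protocol.

The rates in these works are lower bounds, each obtained for a particular receiver. They do not tell whether the price is due to the modulation or to the way the signals are measured and processed. Non-Gaussian receivers do improve the key rate of some coherent-state protocols \cite{Cattaneo,Notarnicola}, and the known upper bounds leave room for such an improvement here. The capacity of the channel with unrestricted states is $-\ln(1-\eta)\simeq\eta$ \cite{PLOB}, and its energy-constrained version, determined recently \cite{Falco,Pirandola26}, tends to the same value for strong signals. For the UD source the best bound we know of is the conditional mutual information \cite{Maurer,AC,Christandl}. It coincides with the expression considered for collective receivers in \cite{Grosshans05} and gives $-\frac12\ln(1-\eta)\simeq\eta/2$.

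In the present paper we close this gap for Gaussian modulation, and turn the noiseless key rate of \cite{UG} into an exact capacity. No measurement, however many pulses it acts on jointly, and no subsequent two-way processing can give more. In this setting the result is a matching upper bound and not a higher rate. Higher rates require leaving the setting, and we show two ways of doing so at low loss.

Our main tool is an entropy inequality, Eq.~(\ref{lsi}) below, which to our knowledge is new. It extends the Stam form of the logarithmic Sobolev inequality \cite{Stam} to an observer who holds a coherent state. The idea of bounding mutual information by combining the classical inequality with Fisher information goes back to Efroimovich \cite{Efroimovich}. The closest quantum results are those of Holevo on Gaussian maximizers for accessible information and measurement capacity \cite{Holevo21,Holevo22}, in which there is no eavesdropper. Our proof uses a diffusion argument in the manner of \cite{KS}, and sum rules combined with convexity in the manner of \cite{FB}.

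Section~\ref{sec:protocol} defines the protocols and states the result, which is proved in Sec.~\ref{sec:optimality}. Section~\ref{sec:performance} treats noisy channels and the low-loss regime.

\section{Unidimensional protocols}
\label{sec:protocol}

We use shot-noise units, $[\hat x,\hat p]=2i$, and measure information in nats. For $x\in\mathbb R^n$, let $\ket{x}$ be the $n$-mode coherent state with mean amplitude quadratures $x$ and zero mean phase quadratures, so that
\begin{equation}
\label{overlap}
\langle x|x'\rangle=e^{-|x-x'|^2/8}.
\end{equation}
Alice sends $\ket{X}$, where the random vector $X$ obeys $\Ex|X|^2\le nV_M$. On a noiseless channel Bob receives $B$ in the state $\ket{\sqrt\eta X}$, and Eve holds $E$ in the state $\ket{\sqrt{1-\eta}X}$. Every isometric attack that gives Bob these pure states is equivalent to this one, since it has to preserve the overlaps (\ref{overlap}).

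We consider two classes of protocols.

(i) \emph{Gaussian modulation, arbitrary receiver.} The vector $X$ is Gaussian, possibly with correlations between pulses. Bob performs any joint measurement on the $n$ modes, and completes it before he receives any message that depends on $X$. Any two-way public discussion follows. This class includes photon counting, adaptive displacement receivers, heralded amplification, postselection, noisy preprocessing, and advantage distillation.

(ii) \emph{Arbitrary modulation, Gaussian receiver.} Messages may be exchanged at any time, and Alice chooses each $X_k$ in any way, possibly depending on them. Bob uses Gaussian ancillas, Gaussian unitaries, and homodyne detectors, with memory and classical feed-forward.

In both cases there are finitely many messages, drawn from finite alphabets. The output is a pair of keys of length $\ell$ whose joint state with Eve is within trace distance $\delta$ of that of an ideal key.

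Let $G(u)=(u+1)\ln(u+1)-u\ln u$. A coherent state modulated in one quadrature with Gaussian variance $u$ has entropy
\begin{equation}
s(u)=G\Big(\frac{\sqrt{1+u}-1}{2}\Big).
\end{equation}
For $b,t\ge0$ we define
\begin{equation}
\label{Kbt}
K_{b,t}(V)=\tfrac12\ln(1+bV)-s(tV)+s\Big(\frac{tV}{1+bV}\Big).
\end{equation}
The noiseless rate achieved in \cite{UG} by homodyne detection and reverse reconciliation is $K=K_{\eta,1-\eta}(V_M)$. For $V_M\to\infty$ it tends to
\begin{equation}
\label{Kinf}
K_\infty=\frac{\artanh\sqrt\eta}{\sqrt\eta}-1=\frac\eta3+\frac{\eta^2}5+\dots
\end{equation}

Our main result is the following. \emph{For all $0<\eta<1$, $V_M>0$, and $n$, every protocol of class (i) or (ii) satisfies}
\begin{equation}
\label{main}
(1-2\delta)\,\ell\le nK_{\eta,1-\eta}(V_M)+2G(\delta).
\end{equation}
\emph{The secret-key capacity of either class is therefore exactly $K_{\eta,1-\eta}(V_M)$.} Here the capacity is the supremum of the rates $\ell/n$ attainable as $n\to\infty$ and $\delta\to0$.

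\section{Optimality of homodyne detection}
\label{sec:optimality}

Class (ii) can be handled by standard arguments. Most of this section is devoted to class (i).

\subsection{Bounding the Key Rate by Conditional Entropies}
\label{sec:cmi}

Let $\mathcal A$, $\mathcal B$, and $\mathcal F$ denote everything held by Alice, Bob, and Eve, with the public messages included in $\mathcal F$. The conditional mutual information $I(\mathcal A:\mathcal B|\mathcal F)$ does not increase under local operations and public communication \cite{Maurer,AC,Christandl}. For an ideal key it equals $\ell$. The conditional entropy of a classical key of length $\ell$ changes by at most $\delta\ell+G(\delta)$ between two states at trace distance $\delta$ \cite{Winter}. Applying this to the two conditional entropies that make up the information, we find that at the end of the protocol
\begin{equation}
\label{fano}
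I(\mathcal A:\mathcal B|\mathcal F)\ge(1-2\delta)\ell-2G(\delta).
\end{equation}

In class (i) it thus suffices to bound $I(X:Y|E)$, where $Y$ is Bob's outcome. We may take $Y$ to be finite. Indeed, his outcome and private randomness matter only through the rule that maps Alice's messages to his replies and his key, and there are finitely many such rules.

For later use we let Bob receive $\ket{\sqrt bX}$ and Eve $\ket{\sqrt tX}$, with arbitrary $b,t\ge0$. For a probability density $w$ on $\mathbb R^n$ with differential entropy $h(w)$, put
\begin{align}
S_t(w)&=S\Big(\int w(x)\ket{\sqrt t x}\bra{\sqrt t x}\,dx\Big),\\
H_t(w)&=h(w)-S_t(w).
\end{align}
The quantity $H_t$ is Eve's conditional entropy of $X$. Let $w$ be the density of $X$, let $P_y$ be the probability of the outcome $y$, and let $w_y$ be the posterior density. Since $Y$ and $E$ are independent given $X$,
\begin{align}
I(X:Y|E)&=I(X:Y)-I(Y:E)\nonumber\\
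&=H_t(w)-\sum_yP_yH_t(w_y).
\label{cmi}
\end{align}

For a one-dimensional Gaussian density of variance $1/j$, the value of $H_t$ is
\begin{equation}
\label{Psi}
\Psi_t(j)=\frac12\ln\frac{2\pi e}{j}-s(t/j),
\end{equation}
and (\ref{Kbt}) can be written as
\begin{equation}
\label{KPsi}
K_{b,t}(V)=\Psi_t(1/V)-\Psi_t(1/V+b).
\end{equation}
To find the shape of $\Psi_t$, we introduce the function
\begin{equation}
\label{kappa}
\kappa(c)=\int_0^\infty\frac{d\theta}{c+\cosh\theta},\qquad
\kappa(\cosh\omega)=\frac{\omega}{\sinh\omega},
\end{equation}
which is convex and decreasing for $c\ge1$, with $\kappa(1)=1$ and $\kappa'(1)=-1/3$. Put $\nu=\sqrt{1+t/j}$ and $\omega=\ln[(\nu+1)/(\nu-1)]$. Then $ds/d\nu=\omega/2$, $\cosh\omega=1+2j/t$, and $\sinh\omega=2\nu j/t$, which gives
\begin{equation}
\label{ds}
\frac{d}{dt}s(t/j)=\frac1{2t}\,\kappa\Big(1+\frac{2j}t\Big).
\end{equation}
Together with the expansion
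\begin{equation}
\label{sasym}
s(u)=\tfrac12\ln u+\ln\tfrac e2+o(1),\qquad u\to\infty,
\end{equation}
this yields, for $t>0$,
\begin{equation}
\label{Psiint}
\Psi_t(j)=\frac12\ln\frac{8\pi}{et}
-\int_t^\infty\Big[1-\kappa\Big(1+\frac{2j}u\Big)\Big]\frac{du}{2u}.
\end{equation}
Hence $\Psi_t$ is convex and decreasing, with slope $-1/(3t)$ at $j=0$. The function $\Psi_0$ is evidently convex and decreasing as well. By (\ref{KPsi}), $K_{b,t}(V)$ increases with $V$.

We also need the usual Gaussian extremality \cite{Wolf,GPC,NGA}. Let $Y_0$ be the outcome of homodyne detection of $\hat x$ on each of Bob's modes. If $\Ex|X|^2=nV$, then
\begin{align}
H_t(w)&\le n\Psi_t(1/V),\label{ext1}\\
I(X:Y_0|E)&\le nK_{b,t}(V),\label{ext2}\\
S(BE)-S(E)&\le n\big[s\big((b+t)V\big)-s(tV)\big].\label{ext3}
\end{align}
Up to a constant, each left-hand side has the form $S(\rho_1)-S(\rho_2)$, where $\rho_2$ is the image of $\rho_1$ under a channel and the entropies of classical parts are differential. Let $\rho_i'$ be the corresponding states for centered isotropic Gaussian modulation of variance $V$. The logarithm of $\rho_i'$ is a quadratic form whose expectation depends only on $\Ex|X|^2$, so the relative entropy is $D(\rho_i\|\rho_i')=S(\rho_i')-S(\rho_i)$. Monotonicity of $D$ gives the three inequalities. The left-hand sides of (\ref{ext2}) and (\ref{ext3}) are concave in the distribution of $X$, and equality holds for Gaussians. Their right-hand sides are therefore concave in $V$.

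\subsection{Which Posterior Distributions Can Bob Produce?}

The posteriors $w_y$ are in general far from Gaussian, and (\ref{ext1}) bounds their entropies in the wrong direction for use in (\ref{cmi}). What Bob cannot do is make them sharp. We measure sharpness by the Fisher informations
\begin{equation}
J_k(w)=4\int(\partial_k\sqrt w)^2dx,\qquad k=1,\dots,n.
\end{equation}
We call $w$ regular if it has a finite second moment and $\sqrt w$ has square-integrable weak derivatives. A regular density has finite $h(w)$ and $S_t(w)$.

Let $\{M_y\}$ be Bob's measurement, $\ket{\beta}=\ket{\sqrt bx}$, and $P(y|x)=\bra\beta M_y\ket\beta$. By (\ref{overlap}), $\|\partial_k\beta\|^2=b/4$. The Cauchy--Schwarz inequality gives
\[
[\partial_kP(y|x)]^2\le4P(y|x)\bra{\partial_k\beta}M_y\ket{\partial_k\beta}.
\]
Thus $\sqrt{P(y|x)}$ is Lipschitz, and almost everywhere
\begin{equation}
4\sum_y\big[\partial_k\sqrt{P(y|x)}\big]^2\le b,
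\end{equation}
which is the Braunstein--Caves bound \cite{BC}. We now differentiate $\sqrt{P_yw_y}=\sqrt{P(y|x)}\sqrt w$, square, sum over $y$, and integrate. The cross term vanishes because $\sum_yP(y|x)=1$. If $w$ is regular, then so is every posterior, and
\begin{equation}
\label{fisher}
\sum_yP_yJ_k(w_y)\le J_k(w)+b.
\end{equation}

\subsection{Eve's Uncertainty at Given Fisher Information}

We now prove that, at given Fisher informations, Gaussian densities leave Eve with the least uncertainty. \emph{For every regular density $w$ on $\mathbb R^n$ and every $t\ge0$,}
\begin{equation}
\label{lsi}
h(w)-S_t(w)\ge\sum_{k=1}^n\Psi_t\big(J_k(w)\big).
\end{equation}
Products of Gaussians give equality. The case $t=0$ is Stam's inequality and follows by letting $t\to0$, so we assume $t>0$. The plan is to bound from below the growth of $S_t$ with $t$, and then to compare with the limit $t\to\infty$.

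We first pass to the entanglement-based description. Write $\varphi=\sqrt w$, $J_k=J_k(w)$, and $\Omega=\{w>0\}$. Purifying Eve's state shows that $S_t(w)=S(\Gamma_t)$, where $\Gamma_t$ is the density operator on $L^2(\Omega)$ with kernel
\begin{align}
\Gamma_t(x,x')&=\varphi(x)\varphi(x')\,e^{-t|x-x'|^2/8}\nonumber\\
&=\varphi(x)\varphi(x')\,\Ex_\xi\, e^{i\xi\cdot(x-x')}.
\label{gram}
\end{align}
Here $\xi$ is a centered Gaussian vector with covariance $t/4$ times the identity. By the second line, $\bra u\Gamma_t\ket u=0$ forces the Fourier transform of $\varphi u$ to vanish, so $\Gamma_t$ is injective. It therefore has an orthonormal basis of real eigenfunctions $u_j$ with eigenvalues $g_j>0$. The eigenvalue equation says that $u_j=\varphi v_j$, where
\begin{equation}
\label{vj}
v_j(x)=\frac1{g_j}\int e^{-t|x-x'|^2/8}\varphi(x')u_j(x')\,dx'
\end{equation}
is smooth and bounded, and has a bounded gradient.

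The functions
\[
c_j(\xi)=g_j^{-1/2}\int e^{-i\xi\cdot x}\varphi(x)u_j(x)\,dx
\]
are orthonormal with respect to the distribution of $\xi$. They are also complete. Indeed, if $q$ is orthogonal to all of them, then the real-analytic function $\Ex_\xi[\bar q(\xi)e^{-i\xi\cdot x}]$ vanishes almost everywhere on $\Omega$, hence everywhere, and so $q=0$. Since $\sqrt{g_j}\,v_j(x)=\Ex_\xi[e^{i\xi\cdot x}c_j(\xi)]$, Parseval's identity gives, for every $x$ and all real $\alpha$ and $\alpha'$,
\begin{equation}
\label{parseval}
\sum_jg_j\big(\alpha v_j+\alpha'\partial_kv_j\big)^2
=\Ex_\xi|\alpha+i\alpha'\xi_k|^2=\alpha^2+\frac t4\alpha'^2 .
\end{equation}

Next we derive two sum rules. Fix $k$ and define
\begin{equation}
Q^k_{ij}=\int x_ku_iu_j\,dx,\qquad A_{ij}=\int u_i\,\varphi\,\partial_kv_j\,dx .
\end{equation}
Differentiating (\ref{vj}) gives $g_j\varphi\,\partial_kv_j=\frac t4(\Gamma_t-g_j)x_ku_j$, and therefore
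\begin{equation}
\label{AQ}
A_{ij}=\frac t4\,\frac{g_i-g_j}{g_j}\,Q^k_{ij}.
\end{equation}
The function $\varphi^2v_iv_j$ and its gradient are integrable, so integration by parts gives a second expression,
\begin{equation}
A_{ij}=-\int\big(\varphi\,\partial_kv_i+2v_i\,\partial_k\varphi\big)u_j\,dx .
\end{equation}
Note that $\partial_k\varphi=0$ almost everywhere outside $\Omega$. Completeness of the $u_j$ and Eq.~(\ref{parseval}) now yield
\begin{align}
\sum_{ij}g_jA_{ij}^2&=\sum_jg_j\|\varphi\,\partial_kv_j\|^2=\frac t4,\label{sum1}\\
\sum_{ij}g_iA_{ij}^2&=\sum_ig_i\|\varphi\,\partial_kv_i+2v_i\partial_k\varphi\|^2=\frac t4+J_k.\label{sum2}
\end{align}
Let $\omega_{ij}=\ln(g_i/g_j)$ and
\begin{equation}
m_{ij}=\frac t8\,(Q^k_{ij})^2\,\frac{(g_i-g_j)^2(g_i+g_j)}{g_ig_j}.
\end{equation}
We insert (\ref{AQ}) into the sum rules and symmetrize them in $i$ and $j$, which is allowed because all terms are nonnegative. In (\ref{sum2}) we use $g_i^3+g_j^3=g_ig_j(g_i+g_j)(2\cosh\omega_{ij}-1)$. The result is
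\begin{equation}
\sum_{ij}m_{ij}=1,\qquad\sum_{ij}m_{ij}\cosh\omega_{ij}=1+\frac{2J_k}t .
\end{equation}
Thus $m_{ij}$ is a probability distribution under which the mean of $\cosh\omega_{ij}$ is fixed by the Fisher information. Since $\sinh\omega_{ij}=(g_i^2-g_j^2)/(2g_ig_j)$, the convexity of $\kappa$ implies
\begin{align}
F_k&\equiv\sum_{ij}(Q^k_{ij})^2(g_i-g_j)\,\omega_{ij}\nonumber\\
&=\frac4t\sum_{ij}m_{ij}\,\kappa(\cosh\omega_{ij})
\ge\frac4t\,\kappa\Big(1+\frac{2J_k}t\Big).
\label{jensen}
\end{align}

The sums $F_k$ control the growth of the entropy. Let $\zeta$ be a standard Gaussian vector, and let $U_\zeta$ be multiplication by $e^{i\sqrt r\,\zeta\cdot x/2}$. By (\ref{gram}), $\Gamma_{t+r}=\Ex_\zeta U_\zeta\Gamma_tU_\zeta^\dagger$, so
\begin{equation}
\label{holevo}
S_{t+r}(w)-S_t(w)=\Ex_\zeta D\big(U_\zeta\Gamma_tU_\zeta^\dagger\,\big\|\,\Gamma_{t+r}\big).
\end{equation}
In particular, $S_t$ is nondecreasing in $t$. The relative entropy can only decrease under the channel that keeps the block spanned by $u_1,\dots,u_N$ and replaces the rest by its trace. This channel maps $\Gamma_t$ to a diagonal, positive definite matrix $\rho_0$ of size $N+1$.

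Because $x_ku_j\in L^2$, the image of $U_\zeta\Gamma_tU_\zeta^\dagger$ is differentiable in $\sqrt r\,\zeta$ with bounded derivative. It has the form $\rho_0+\sqrt r\,a+o(\sqrt r)$, where
\[
a_{ij}=\frac i2(g_j-g_i)\sum_k\zeta_kQ^k_{ij},\qquad i,j\le N,
\]
and the last diagonal entry of $a$ is zero. By dominated convergence, the image of $\Gamma_{t+r}$ is $\rho_0+o(\sqrt r)$. The second-order expansion of the relative entropy in finite dimension shows that, for each $\zeta$, the relative entropy between the two images is
\[
\frac r2\sum_{i,j\le N,\ g_i\ne g_j}|a_{ij}|^2\frac{\omega_{ij}}{g_i-g_j}+o(r).
\]
We average over $\zeta$ using Fatou's lemma, let $N\to\infty$, and apply (\ref{jensen}) and (\ref{ds}). This gives
\begin{equation}
\liminf_{r\downarrow0}\frac{S_{t+r}(w)-S_t(w)}r\ge\frac18\sum_kF_k
\ge\sum_k\frac d{dt}s(t/J_k).
\end{equation}
The increment of a nondecreasing function is at least the integral of its derivative. For all $T>t$ we therefore have
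\begin{equation}
\label{growth}
S_T(w)-S_t(w)\ge\sum_k\big[s(T/J_k)-s(t/J_k)\big].
\end{equation}

It remains to bound $S_T$ for large $T$. The uncertainty relation of Frank and Lieb \cite{FL}, in our units, states that an $n$-mode state of finite energy obeys $S(\rho)\le h(\hat x)+h(\hat p)-n\ln4\pi$, where $h(\hat x)$ and $h(\hat p)$ are the entropies of its quadrature distributions. For Eve's state these are the distributions of $\sqrt TX+\zeta$ and of $\zeta$. By de Bruijn's identity and the decrease of Fisher information under convolution \cite{Stam}, $h(X+\zeta/\sqrt T)\le h(w)+\sum_kJ_k/(2T)$. Hence
\begin{equation}
S_T(w)\le h(w)+\frac n2\ln(2\pi eT)-n\ln4\pi+O(1/T).
\end{equation}
We insert this bound and (\ref{sasym}) into (\ref{growth}). The terms in $\ln T$ cancel, and the limit $T\to\infty$ gives
\[
S_t(w)\le h(w)-\sum_k\Big[\frac12\ln\frac{2\pi e}{J_k}-s(t/J_k)\Big],
\]
which is (\ref{lsi}).

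\subsection{Best-Case Receiver and Key Rate}

We apply (\ref{lsi}) to each posterior in (\ref{cmi}), and use (\ref{fisher}) together with the fact that $\Psi_t$ is convex and decreasing. For every regular modulation and every measurement we obtain
\begin{equation}
\label{general}
I(X:Y|E)\le H_t(w)-\sum_k\Psi_t\big(J_k(w)+b\big).
\end{equation}
For Gaussian $w$ we choose axes that diagonalize the covariance matrix. Such a rotation acts on Bob's and Eve's modes as a passive unitary. Let $V_k$ be the eigenvalues. Modes with $V_k=0$ are in known states and can be absorbed into the measurement. For the others $J_k=1/V_k$, and $H_t(w)=\sum_k\Psi_t(1/V_k)$. Equation (\ref{KPsi}) then gives
\begin{equation}
\label{gauss}
I(X:Y|E)\le\sum_kK_{b,t}(V_k)\le nK_{b,t}(V_M),
\end{equation}
since $K_{b,t}$ is concave and increasing. With $b=\eta$ and $t=1-\eta$, Eqs.~(\ref{fano}) and (\ref{gauss}) prove (\ref{main}) for class (i).

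The conclusion is stable under smooth changes of the modulation. For any regular $w$, put $j=\frac1n\sum_kJ_k(w)$. Equations (\ref{general}), (\ref{ext1}), and (\ref{Psiint}) bound the information per pulse by
\begin{equation}
\label{smooth}
\Psi_{1-\eta}(1/V_M)-\Psi_{1-\eta}(j+\eta)\le K_\infty+\frac{j}{3(1-\eta)}.
\end{equation}
A broad and smooth non-Gaussian profile can thus gain very little, whatever the receiver.

We now turn to class (ii). All states and operations in Bob's station have nonnegative Wigner representations, so the station can be simulated by a classical stochastic process on phase space \cite{ME}. An incoming pulse is represented by a point whose $x$ coordinate is distributed as the homodyne outcome $Y_0$, and whose $p$ coordinate is independent Gaussian noise. Given $X$, Bob's modes are uncorrelated with Eve's. The final state of the keys and Eve is therefore unchanged if Bob measures each pulse by homodyne detection on arrival and runs the simulation.

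Consider one pulse, with $X$ part of $\mathcal A$. The chain rule gives
\begin{align}
I(\mathcal A:\mathcal BY_0|\mathcal FE)&=I(\mathcal A:\mathcal B|\mathcal FE)+I(\mathcal A:Y_0|\mathcal B\mathcal FE)\nonumber\\
&\le I(\mathcal A:\mathcal B|\mathcal F)+I(X:Y_0|E).
\label{chain}
\end{align}
The first term is bounded by using that $E$ is prepared from $\mathcal A$. The second equals $I(X:Y_0)-I(\mathcal B\mathcal FE:Y_0)$, and discarding $\mathcal B\mathcal F$ can only increase it. Summing over the pulses and using (\ref{ext2}), concavity, and (\ref{fano}) proves (\ref{main}) for class (ii).

\section{Performance in noisy and low-loss channels}
\label{sec:performance}

In the phase-sensitive Gaussian channel of \cite{UG}, Bob's state for a given $x$ has mean $\sqrt{\eta_x}\,x$ and quadrature variances $V_x=1+\eta_x\epsilon_x$ and $V_p$. The uncertainty principle requires $\mu\equiv V_xV_p-1\ge0$. Any attack that reproduces these states is undetectable and thus gives an upper bound on the key rate. For $0<\tau\le1$ put
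\begin{equation}
b=\big(\sqrt{\eta_xV_p}-\sqrt{\tau\mu}\big)_+^2,\qquad t=1-\tau-b,
\end{equation}
where $(\cdot)_+$ is the positive part, and suppose that $t\ge0$.

Eve splits each pulse into fractions $\tau$, $b$, and $t$. She stores the last one. She measures the first by homodyne detection and obtains $Z$, equal to $X$ plus Gaussian noise of variance $1/\tau$. She squeezes the second to variances $1/V_p$ and $V_p$, displaces it by $qZ$ with $q=\sqrt{\eta_x}-\sqrt{b/V_p}$, and sends it to Bob. This produces the correct mean and adds noise $q^2/\tau\le\mu/V_p$ in $x$. Equality holds if $b>0$, and otherwise she adds the missing noise herself. The resulting variance is $1/V_p+\mu/V_p=V_x$, as required.

Given Eve's classical data, Bob holds $\ket{\sqrt bX}$ up to a known unitary, and $X$ is Gaussian with variances $V_k/(1+\tau V_k)$. Applying (\ref{gauss}) and concavity, we find that the asymptotic rate $R$ of any protocol of class (i) obeys
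\begin{equation}
\label{noisy}
R\le\inf_{\tau:\ t\ge0}K_{b,t}\Big(\frac{V_M}{1+\tau V_M}\Big).
\end{equation}
The bound vanishes when $V_p(V_x-\eta_x)\ge1$, which is the region where an intercept-resend attack reproduces the channel.

For a symmetric channel, $\eta_x=\eta$ and $V_x=V_p=1+\eta\epsilon$. We take either $\tau\to0$ or $\tau=1-\eta V_p$, and in the second case use $K_{b,t}(V)\le\frac12\ln(1+bV)$. For any modulation variance this gives
\begin{equation}
\limsup_{\eta\to0}\frac R\eta\le\min\Big\{\frac13,\ \frac12\big(1-\sqrt{2\epsilon}\big)_+^2\Big\}.
\end{equation}
We do not claim that (\ref{noisy}) is tight in the presence of noise.

We return to the noiseless channel and ask whether the restrictions in Sec.~\ref{sec:protocol} are needed. For an arbitrary UD protocol, (\ref{chain}) holds with $Y_0$ replaced by the mode $B$ itself. As this mode is pure given $X$, the last term is then $S(BE)-S(E)$. By (\ref{ext3}) and (\ref{ds}), the unrestricted capacity $C$ obeys the bound quoted in the Introduction,
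\begin{equation}
\label{upper}
C\le s(V_M)-s\big((1-\eta)V_M\big)\le-\tfrac12\ln(1-\eta).
\end{equation}

Suppose first that Bob stores the pulses and measures them jointly after receiving Alice's error-correction message, as considered for symmetrical modulation in \cite{Grosshans05}. The Devetak--Winter rate \cite{DW} is $S(B)-S(E)$. Finite constellations approaching the Gaussian distribution at fixed variance bring it arbitrarily close to $s(\eta V_M)-s((1-\eta)V_M)$, because entropy is continuous at bounded energy. For $V_M\to\infty$ we thus have
\begin{equation}
\label{sandwich}
\frac12\ln\frac\eta{1-\eta}\le C\le\frac12\ln\frac1{1-\eta}.
\end{equation}
The lower bound minus $K_\infty$ increases with $\eta$, its derivative with respect to $\sqrt\eta$ being $\eta^{-1}\artanh\sqrt\eta$. It is already positive at $\eta=3/4$, where the two rates are $0.549$ and $0.521$. As $\eta\to1$ the bounds in (\ref{sandwich}) meet, and $C$ exceeds $K_\infty$ by $1-\ln2$ nats, or $0.44$ bits. The order of measurement and discussion in class (i) therefore matters.

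The modulation profile matters too, even for a receiver without memory. Let Alice send $X=3m/\sqrt\eta$, where the integer $m$ has a broad discrete Gaussian distribution. The Gram matrix of Bob's states $\ket{3m}$ has the symbol
\begin{equation}
f(\theta)=\sum_{m\in\mathbb Z}e^{-9m^2/8}e^{im\theta}.
\end{equation}
Estimating the terms with $|m|\ge2$, with the help of $|\sin m\theta|\le|m\sin\theta|$, gives
\begin{align*}
f(\theta)&\ge0.975+0.65\cos\theta,\\
|f'(\theta)|&\le|\sin\theta|\,(0.652+0.09\cos\theta).
\end{align*}
Bob applies the square-root measurement \cite{HW} to each pulse. His outcome is $Y=m+d$, where the error $d$ is independent of $m$ and its probabilities are the squared Fourier coefficients of $\sqrt f$. Denoting the average over $\theta$ by a bar, we have
\begin{equation}
\Ex d^2=\overline{f'^2/4f}\le\frac{0.652^2+0.09^2}{4\big(0.975+\sqrt{0.975^2-0.65^2}\big)}<0.064.
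\end{equation}
Here we dropped the cross term, whose average is negative, and used
\[
\overline{\sin^2\theta/(\alpha+\alpha'\cos\theta)}=\big(\alpha+\sqrt{\alpha^2-\alpha'^2}\big)^{-1}.
\]
Gibbs' inequality then bounds the entropy of the error by
\[
H(d)\le3.4\,\Ex d^2+\ln\sum_{m\in\mathbb Z}e^{-3.4m^2}<0.283.
\]
Reverse reconciliation achieves
\[
I(X:Y)-I(Y:E)\ge H(m)-H(d)-s\big((1-\eta)V_M\big),
\]
where $H(m)=\frac12\ln(2\pi e\eta V_M/9)+o(1)$ for large $V_M$. Comparing with (\ref{Kbt}) in this limit, we find a rate of at least
\begin{equation}
K_\infty+0.037-s\Big(\frac{1-\eta}\eta\Big),
\end{equation}
which exceeds $K_\infty$ for all $\eta\ge0.98$. The gain is small, but it shows that a non-Gaussian modulation and a non-Gaussian pulse-by-pulse receiver can together achieve what neither can achieve alone.

Several questions remain open. For protocols outside both classes, our results place the high-loss capacity only between $\eta/3$ and $\eta/2$. We have not determined the exact capacity in the presence of excess noise, and (\ref{main}) is a weak converse.

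\section{Summary and Conclusions}

We have determined the secret-key capacity of a pure-loss channel for Gaussian single-quadrature modulation of coherent states, optimized over all joint measurements and all subsequent two-way processing. It equals the rate of the homodyne protocol of Usenko and Grosshans at every transmittance and modulation variance, and the same rate is optimal for any single-quadrature modulation with a Gaussian receiver. The reduction of the high-loss rate from $\eta/2$ to $\eta/3$ is thus caused by the modulation, and a better detector cannot remove it. The proof relies on a sharp logarithmic Sobolev inequality with quantum side information, which also limits the key rate in noisy channels. At low loss, protocols outside the two classes exceed the homodyne rate, by $0.44$ bits per pulse in the limit of vanishing loss.

\end{document}
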